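\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{defn}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[Theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
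\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spin}{Spin}

\title[Hecke categories of symmetric spaces]{On commutativity and braided structures for the Hecke category of a symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected semisimple complex algebraic group and let $H$ be the fixed group of an involution of $G$. The Hecke category of $G/H$ is the monoidal category of $H$-biequivariant constructible complexes on $G$. When $G/H$ is a group, this category is known to be braided.

In this paper, we decide for every such pair whether the Hecke category is commutative and whether it is braided. It is commutative exactly when $G/H$ has minimal rank, and it has a braided ($E_2$) structure exactly when $G/H$ is a group. In particular, for $SL_{2n}/Sp_{2n}$, $\Spin_{2n+2}/\Spin_{2n+1}$ ($n\ge 2$) and $E_6/F_4$, Gelfand's trick gives a natural commutativity constraint although no braided structure exists.
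\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a simply connected semisimple algebraic group over $\C$ and let $\theta$ be an automorphism of $G$ with $\theta^2=1$. The group $H=G^\theta$ is connected and reductive, and we put $X=G/H$. For a stack $\cY$ of finite type, let $\D(\cY)$ be the stable $\infty$-category of bounded constructible complexes of $\C$-vector spaces on $\cY$. All gradings are cohomological, and we write $R_L=H^*(BL,\C)$ for an algebraic group $L$.

If $L$ acts on a variety $Y$, the category $\Hk_L(Y):=\D(L\backslash(Y\times Y))$ is monoidal under the convolution
\[F*F'=p_{02!}(p_{01}^*F\otimes p_{12}^*F').\]
The \emph{Hecke category} of $X$ is $\Hk_G(X)=\D(H\backslash G/H)$. By a \emph{braided structure} we mean a lift of the monoidal structure to a $\C$-linear $E_2$-monoidal structure.

The pair $(G,H)$ has \emph{minimal rank} if $\rk G=\rk H+\rk X$. By Cartan's classification (see also \cite{Re}), this means that it is a product of trivial pairs $(K,K)$, group pairs $(K\times K,K)$, and pairs from the list
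\begin{equation}\label{folded}
(SL_{2n},Sp_{2n})\ \ (n\ge2),\qquad (\Spin_{2n},\Spin_{2n-1})\ \ (n\ge 4),\qquad (E_6,F_4).
\end{equation}
We call the pairs in \eqref{folded} \emph{folded}. For group pairs one has the following well-known result.

\begin{Theorem}[see \cite{BoDr}, \cite{BN}]\label{known}
For a connected reductive group $K$, the category $\Hk_{K\times K}(K)=\D(K/K)$ has a braided structure. It comes from the description of $K/K$ as the stack of $K$-local systems on a circle.
\end{Theorem}

For functions, commutativity is not special to the group case. The anti-involution $\sigma(g)=\theta(g)^{-1}$ fixes every closed double coset, and for compact symmetric pairs Gelfand's trick always gives a commutative Hecke algebra. Over finite fields, $(GL_{2n},Sp_{2n})$ is a standard Gelfand pair \cite{BKS}. This raises the problem of deciding when the Hecke category is itself commutative, braided or symmetric. The question about symmetric structures was asked for finite Gelfand pairs by Movshev \cite[\S4.3]{Mo}.

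There are two other important cases with a positive answer: the Satake category, and the bi-Whittaker category \cite{BG}, \cite{BeDe}. In both, an isomorphism between pullback by an anti-involution and the identity functor yields a commutativity constraint
\begin{equation}\label{trick}
F*F'\cong\sigma^*(F*F')\cong\sigma^*F'*\sigma^*F\cong F'*F.
\end{equation}
This device, which we also use, is due to Ginzburg \cite[\S2.3]{Gi2} for the Satake category (see also \cite{Zh}) and to Roy Choudhury and Deshpande \cite{RD} for the bi-Whittaker category. Sheaves on $H\backslash G/H$ have been studied since \cite{Gi1} and \cite{Gr}, but to our knowledge the problem has remained open for symmetric spaces other than groups. Our main result solves it.

\begin{Theorem}\label{main}
(i) The following are equivalent:
\begin{itemize}
\item[(a)] $F*F'\cong F'*F$ for all objects $F,F'$ of $\Hk_G(X)$;
\item[(b)] there is such an isomorphism which is natural in $F$ and $F'$;
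\item[(c)] $(G,H)$ has minimal rank.
\end{itemize}
(ii) $\Hk_G(X)$ has a braided structure if and only if $(G,H)$ is a product of trivial pairs and group pairs.
\end{Theorem}

Thus the Hecke category of a folded pair is naturally commutative, but it is neither braided nor symmetric monoidal. Part (ii) excludes all braided structures, not only those extending \eqref{trick}.

We prove (a)$\Rightarrow$(c) in Section \ref{noncomm} by exhibiting objects that do not commute. For (c)$\Rightarrow$(b), we show in Section \ref{constraint} that $\sigma$ is isomorphic to the identity of $H\backslash G/H$ locally on the invariant theory quotient. The local isomorphisms need not glue. However, they form a torsor under a sheaf of finite groups, and sheaves cannot see this torsor.

\begin{Theorem}[Theorem \ref{sigmaid}]
If $(G,H)$ has minimal rank, then $\sigma^*$ is isomorphic to the identity functor of $\Hk_G(X)$.
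\end{Theorem}

The harder statement is (ii). In Section \ref{reduction} we use equivariant localization to compare the Hecke category of a folded pair with that of $(SL_2\times SL_2,SL_2)$. The latter has two braided structures, that of Theorem \ref{known} and its reverse. In Section \ref{nobraid} we attach to a braided structure on $\Hk_G(X)$ a scalar $\lambda$ which measures its position between these two. We prove that $\lambda(1-\lambda)=0$. On the other hand, an element of the Weyl group of $H$ exchanges the two copies of $SL_2$ and carries $\lambda$ to $1-\lambda$, which is a contradiction.

The equation for $\lambda$ expresses the non-vanishing of the Atiyah class of $\mathbb P^1$. The role of Atiyah classes in deforming monoidal structures is familiar from Rozansky--Witten theory \cite{Ka}, \cite{KRS}, although we use no results of that theory.

\begin{rmk}
Part (ii) concerns $E_2$-structures. We make no claim about braidings that are defined only on the homotopy category.
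\end{rmk}

\section{Non-commuting objects in the Hecke category}\label{noncomm}

In this section we prove (a)$\Rightarrow$(c). A cohomological test handles all but one family of pairs.

\begin{lemma}\label{surj}
If (a) holds, then $R_G\to R_H$ is surjective.
\end{lemma}
\begin{proof}
Put $\cX=H\backslash G/H$. For every $F$, the two projections $\cX\to BH$ give a left and a right action of $R_H$ on $H^*(\cX,F)$. Let $U$ be the direct image of $\C$ under $\mathrm{pt}\to BH\hookrightarrow\cX$. Then $H^*(\cX,U*\C_\cX)=H^*(G/H)$. The left copy of $R_H^{>0}$ acts by zero, and the right copy acts through the characteristic homomorphism $R_H\to H^*(G/H)$. For $\C_\cX*U$ the roles are exchanged.

So (a) forces the characteristic homomorphism to vanish in positive degrees. Its kernel is generated by $R_G^{>0}$, by Cartan's formula $H^*(G/H)=\mathrm{Tor}^{R_G}(R_H,\C)$. The graded Nakayama lemma finishes the proof.
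\end{proof}

\begin{lemma}\label{orth}
Condition (a) fails for $(SL_N,SO_N)$ when $N\ge3$.
\end{lemma}
\begin{proof}
Here $X$ is the variety of quadratic forms of discriminant one on $V=\C^N$. Fix a Kummer local system $\mathcal K$ of order $4$ on $\mathbb G_m$. For a function $f$, let $[f]^i$ be the extension by zero of $f^*\mathcal K^{\otimes i}$. For $i,j\in\{\pm1\}$, let $E_{i,j}\in\Hk_G(X)$ be the $!$-direct image of $[q(v)]^i\otimes[q'(v)]^{-j}$ along
\[X\times X\times(V\setminus0)\to X\times X,\qquad (q,q',v)\mapsto(q,q').\]
The Hecke category acts on $\D(X)$. Fix $w\ne0$ and put $N_l=[q(w)]^l\in\D(X)$. Then $E_{i,j}*N_l$ is the integral over $(q',v)$ of
\[[q(v)]^i\otimes[q'(v)]^{-j}\otimes[q'(w)]^l .\]

Suppose that $v$ is not proportional to $w$. There is a one-parameter subgroup of $SL_N$ that scales $v$ with weight one and fixes $w$. The sheaf $[q'(v)]^{-j}\otimes[q'(w)]^l$ transforms under it by the non-trivial local system $\mathcal K^{\otimes 2}$, so its integral over $q'$ vanishes. Hence only the vectors $v=tw$ contribute. Since $4$ divides $2i-2j$, we get
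\[E_{i,j}*N_l\cong N_i\otimes R\Gamma_c(\mathbb G_m,\C)\otimes R\Gamma_c\big(X,[q'(w)]^{l-j}\big).\]
This is non-zero if $l=j$. Therefore $E_{1,-1}*E_{-1,1}*N_1$ is a non-zero sum of shifts of $N_1$, while $E_{-1,1}*E_{1,-1}*N_1$ is a sum of shifts of $N_{-1}$. They are distinguished by the monodromy around the divisor $q(w)=0$.
\end{proof}

\begin{prop}\label{necessary}
If (a) holds, then $(G,H)$ has minimal rank.
\end{prop}
\begin{proof}
Taking external products with the unit shows that (a) passes to each irreducible factor. So assume that $G$ is simple and $\theta\ne1$. Let $T_H$ be a maximal torus of $H$, and let $W$ be the Weyl group of the maximal torus $Z_G(T_H)$. The group $W^\theta\supseteq W_H$ acts faithfully on $T_H$, so Lemma \ref{surj} gives $W_H=W^\theta$.

This equality fails for inner involutions. It also fails for $(SL_{2n},SO_{2n})$, for $(D_n,B_k\times B_l)$ with $k,l\ge1$, and for $(E_6,C_4)$, where $W^\theta$ has type $C_n$, $B_{n-1}$ and $F_4$ respectively. The pairs left in Cartan's list are the folded ones and $(SL_{2n+1},SO_{2n+1})$. Lemma \ref{orth} excludes the latter.
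\end{proof}

\section{Construction of the commutativity constraint}\label{constraint}

In this section we construct an isomorphism $\sigma^*\cong\Id$. We begin with the descent statement that makes the gluing possible.

\begin{lemma}\label{descent}
Let $\cY$ be a quotient stack of finite type over a variety $C$. Let $\Gamma$ be a commutative quasi-finite \'etale group scheme over $C$ which acts by automorphisms of $\Id_\cY$. Assume that for every point $y$ of $\cY$, with image $x\in C$, the group $\Gamma_x$ maps into the identity component of $\mathrm{Aut}(y)$. If $\sigma:\cY\to\cY$ is the twist of $\Id_\cY$ by a $\Gamma$-torsor on $C$, then $\sigma^*\cong\Id$ on $\D(\cY)$.
\end{lemma}
\begin{proof}
The classifying stack $B\Gamma$ over $C$ acts on $\cY$. Let $m,p:B\Gamma\times_C\cY\to\cY$ be the action and the projection. Since $p$ is \'etale, $p_!$ is left adjoint to $p^*$. By base change, it acts on stalks as the exact functor of $\Gamma_x$-coinvariants.

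The group $\Gamma_x$ acts on the stalk cohomology of $m^*F$ at $y$ through $\pi_0\mathrm{Aut}(y)$, and hence trivially. Thus the natural map $m^*F\to p^*p_!m^*F$ is an isomorphism. Pull it back along the two sections of $p$ defined by the trivial torsor and by the given one. This gives natural isomorphisms $F\cong p_!m^*F\cong\sigma^*F$.
\end{proof}

Now let $(G,H)$ be a folded pair. Put $\cX=H\backslash G/H$ and $C=\mathrm{Spec}\,\C[G]^{H\times H}$. We recall some facts from \cite{Ri}. The map $g\mapsto g\sigma(g)$ identifies $X$ with a closed subvariety $P\subseteq G$, and $\cX=P/H$. Every closed $H$-orbit in $P$ meets a fixed maximal $\theta$-split torus $T_-$. As $\sigma$ fixes $T_-$, it acts on $\cX$ over $C$.

Let $T\supseteq T_-$ be a $\theta$-stable maximal torus. By minimal rank, $(T^\theta)^\circ$ is a maximal torus of $H$, so it contains regular elements of $G$. For $x\in T_-$, the centralizer $G_x$ is connected and $\theta$-stable. Put $H_x=H\cap G_x$ and $P_x=\{g\sigma(g):g\in G_x\}$.

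\begin{lemma}\label{local}
\'Etale locally on $C$, the automorphism $\sigma$ of $\cX$ is isomorphic to the identity.
\end{lemma}
\begin{proof}
Fix $x\in T_-$ and choose $y\in T_-$ with $y^2=x$. The image of $y$ in $\overline T=T/Z(G_x)$ has order at most two, so it is fixed by $\theta$. A regular element of $\mathrm{Lie}\,T^\theta$ defines a $\theta$-stable set of simple roots of $G_x$. Thus $\theta$ permutes a basis of the character lattice of $\overline T$, and $\overline T{}^\theta$ is connected. Hence some $h\in T^\theta$ has the same image as $y$. The element $g_0=yh^{-1}$ is then central in $G_x$ and satisfies $g_0\sigma(g_0)=x$.

Consider the map $j:P_x/H_x\to H\backslash G/H$ given by $p\mapsto g_0p$. In terms of $P$ it is $p\mapsto xp^2$. By Luna's slice theorem, near $p=1$ it is the base change of an \'etale map to $C$. Since $\sigma$ fixes $P_x$ pointwise,
\[\sigma(g_0p)=g_0p\cdot w,\qquad w=g_0^{-1}\sigma(g_0).\]
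The element $w$ lies in $H$ and commutes with $H_x$. So it defines an isomorphism $\sigma j\cong j$.
\end{proof}

\begin{lemma}\label{gamma}
The \'etale sheaf $\Gamma$ on $C$ of automorphisms of $\Id_\cX$ satisfies the assumptions of Lemma \ref{descent}.
\end{lemma}
\begin{proof}
In the three cases, $M=Z_H(T_-)$ is $SL_2^n$, $\Spin_{2n-2}$ or $\Spin_8$, so $Z(M)$ is finite. On the slice above, a germ of $\Gamma$ is an $H_x$-equivariant map $p\mapsto\gamma(p)\in Z_{H_x}(p)$. For general $p\in T_-$, equivariance gives $\gamma(p)\in Z(M)$. So $\gamma$ is constant on $T_-$ near $1$, and its value $\gamma(1)$ is central in $H_x$. The conjugates of $T_-$ are dense in $P_x$, so $\gamma$ is constant. Thus
\[\Gamma_x=Z(H_x)\cap M,\]
and sections of $\Gamma$ are determined by their generic values in $Z(M)$. It follows that $\Gamma$ is represented by a quasi-finite \'etale group scheme.

It remains to check the condition on stabilizers.

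For $SL_{2n}/Sp_{2n}$, a stabilizer is the centralizer in $Sp_{2n}$ of a self-adjoint operator. It is an extension of a product of symplectic groups by a unipotent group (cf.\ \cite{BKS}), so it is connected.

For $\Spin_{2n}/\Spin_{2n-1}$, it is the stabilizer of a vector in the standard representation of $\Spin_{2n-1}$. Its reductive quotient is $\Spin_r$ with $r\ge 2n-3$, so it is connected.

For $E_6/F_4$, the group $H_x$ is $\Spin_8$, $\Spin_9$ or $F_4$. In the first two cases, the stabilizers of the points over $x$ are $\Spin_8$ and the stabilizers of vectors in the standard representation of $\Spin_9$. These are connected. In the last case $\Gamma_x=1$.
\end{proof}

\begin{Theorem}\label{sigmaid}
If $(G,H)$ has minimal rank, then $\sigma^*\cong\Id$ on $\Hk_G(X)$. Consequently (b) holds.
\end{Theorem}
\begin{proof}
The map $\sigma$ is a composition of maps, each acting on one irreducible factor of $H\backslash G/H$. For a trivial factor or a group factor, this map is isomorphic to the identity of the stack. For a folded factor, Lemma \ref{local} shows that it is the twist of the identity by the $\Gamma$-torsor $\mathrm{Isom}(\Id,\sigma)$. Lemmas \ref{descent} and \ref{gamma} then apply, with $\cY=H\backslash G/H$ and with $C$ the quotient of that factor.

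On $G\backslash(X\times X)$, the map $\sigma$ is $(x,y)\mapsto(\theta y,\theta x)$. So $\sigma^*$ reverses convolution, and \eqref{trick} gives (b).
\end{proof}

Together with Proposition \ref{necessary}, this proves Theorem \ref{main}(i).

\section{Reduction to $SL_2$ using equivariant localization}\label{reduction}

In this section we extract from $\Hk_G(X)$ two algebras which become $E_3$-algebras in the presence of a braided structure. We then compute them up to an \'etale extension. Small categories are taken to be idempotent complete. All rings are graded, and completions are taken degree by degree.

\subsection{The algebra of a closed subcategory}

\begin{defn}
Let $\cC$ be a small $\C$-linear stable monoidal $\infty$-category. A thick subcategory $\cN$ is \emph{closed} if, for all $F\in\cC$ and $N\in\cN$, the functors $\Hom(F*-,N)$ and $\Hom(-*F,N)$ are represented by objects of $\cN$.
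\end{defn}

If $\cN$ is closed, the pro-objects left orthogonal to $\cN$ form a two-sided ideal of $\Pro(\cC)$, with quotient $\Pro(\cN)$. Hence $\Pro(\cN)$ is monoidal, and it inherits any braided structure on $\cC$ \cite[Proposition 2.2.1.9]{Lu}. Its unit $e_\cN$ pro-represents $\Hom(\one,-)$ on $\cN$. We put
\[\sA(\cN)=\End(e_\cN).\]
This is an $E_2$-algebra, and a braided structure on $\cC$ lifts it to an $E_3$-algebra. We need three formal properties.

\begin{enumerate}
\item Let $\Phi:\cC\to\cC'$ be monoidal, and let $\cN,\cN'$ be closed. Suppose that for each $N'\in\cN'$, the functor $\Hom(\Phi-,N')$ is represented by an ind-object of $\cN$. Then $\Phi$ respects the two ideals, so it induces an $E_2$-map $\sA(\cN)\to\sA(\cN')$. This is an $E_3$-map if $\Phi$ is braided.
\item Suppose that $N$ generates $\cN$, and put $E=\Ext^*(N,N)$ and $V=\Ext^*(\one,N)$. Since $\Pro(\cN)^{op}$ is the category of $\End(N)$-modules, there is a conditionally convergent multiplicative spectral sequence $\Ext_E(V,V)\Rightarrow H^*\sA(\cN)$.
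\item Let $a$ be an even element of a base ring over which $\cC$ is linear. The $a$-torsion objects of $\cN$ form a closed subcategory. Its unit is the pro-object $(e_\cN/a^n)_n$, so its algebra is the $a$-adic completion of $\sA(\cN)$.
\end{enumerate}

\subsection{Groups of semisimple rank one}\label{rankone}

Let $K$ be a connected reductive group with derived group $SL_2$. Let $J$ be a central extension of $PGL_2$ by a torus with Lie algebra $\fs$, acting on $K$ by conjugation. Consider $\D(K/J)$ under convolution. We have $R_J=\C[\fs][a]$, where $a=t^2$ and $t$ is a root, of degree $2$.

Let $\cG$ be the Grothendieck--Springer sheaf. It is the sum of $\C_K$ and the intersection complex of the sign local system. Up to shift, these are the only unipotent character sheaves on $K$.

The thick subcategories $\langle\cG\rangle$ and $\langle\C_K\rangle$ are closed. Indeed, the right adjoints of convolution are given by convolution without compact support \cite{BoDr}. Convolving $\C_K$ with any complex gives constant cohomology sheaves. By the projection formula for the horocycle transform, convolving $\cG$ with any complex gives a complex whose perverse constituents are unipotent character sheaves.

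We use the standard computation from Springer theory (see for example \cite{Li}):
\[\Ext^*(\cG,\cG)=\Big(\C[\fs][t]\otimes\textstyle\bigwedge[\eta,\zeta_1,\dots,\zeta_d]\Big)\rtimes\{\pm1\}.\]
Here $\eta,\zeta_1,\dots,\zeta_d$ are a basis of $H^1$ of a maximal torus of $K$. The Weyl group $\{\pm1\}$ changes the signs of $t$ and $\eta$ and fixes the other generators. The corner belonging to $\C_K$ is $R_J\otimes\bigwedge[t\eta,\zeta_1,\dots,\zeta_d]$. Up to shifts, $\Ext^*(\one,\cG)=\C[\fs][t]$ and $\Ext^*(\one,\C_K)=R_J$.

Let $s$ and $\zz=(z_1,\dots,z_d)$ be the classes of degree $0$ that are Koszul dual to $\eta$ and the $\zeta_i$. The class dual to $t\eta$ is then $s/t$. Both spectral sequences in (2) are concentrated in even degrees, so they degenerate. Thus $H^*\sA(\langle\cG\rangle)\to H^*\sA(\langle\C_K\rangle)$ is a map of complete filtered rings, and its associated graded is the inclusion
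\begin{equation}\label{gr}
\C[\fs][t^2,ts,s^2,\zz]\hookrightarrow\C[\fs][t^2,s/t,\zz].
\end{equation}
(To identify the map, invert $a$; the $\Ext$-algebra is then Morita equivalent to its corner.) The inclusion \eqref{gr} is a local form of the affine blow-up in \cite{BFM}.

Now take $K=SL_2$ and $J=PGL_2$, and put
\[\cC^0=\D(SL_2/PGL_2)=\Hk_{SO_4}(SL_2),\qquad \sA^0=\sA(\langle\cG\rangle),\qquad \sB^0=\sA(\langle\C_K\rangle).\]
The category $\cC^0$ is a full monoidal subcategory of $\D(SL_2/SL_2)$. So Theorem \ref{known} makes $\sA^0\to\sB^0$ a map of $E_3$-algebras. Let $\{\,,\}$ be the Browder bracket on their cohomology, which has degree $-2$.

\begin{prop}\label{sl2}
(i) There are classes $b,c,u$ of degrees $2,0,-2$ such that
\[H^*\sA^0=\C[[a,b,c]]/(ac-b^2),\qquad H^*\sB^0=\C[[a,u]],\qquad b\mapsto au,\quad c\mapsto au^2.\]
(ii) $\{a,u\}$ is a unit of $\C[[c]]$, and $\{b,c\}=c\{a,u\}$.

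\noindent (iii) The autoequivalence of $\cC^0$ that exchanges the two factors of $SL_2\times SL_2$ reverses the braided structure.
\end{prop}
\begin{proof}
(i) Choose $b$ and $c$ with leading terms $ts$ and $s^2$. By \eqref{gr}, $H^4\sA^0=a\C[[c]]$. So $b^2$ is a unit multiple of $ac$, and we absorb the unit into $c$. Similarly $H^2\sB^0$ is divisible by $a$, and we put $u=b/a$.

(ii) Both $H^0\sA^0$ and $H^0\sB^0$ equal $\C[[c]]$, so it suffices to show that $\{a,u\}$ has non-zero constant term. In a braided category, moving $a\in\End(\one)$ once around an object $F$ gives an endomorphism of $F$ of degree $3$. By the computation above, $\C_K$ is a shift of the cone of $u$ on the unit of $\Pro\langle\C_K\rangle$. On this cone, the endomorphism is $\pm\{a,u\}$ times the Bockstein map.

We can also compute it geometrically. Regard $K/K$ as the stack of local systems on a punctured disc. Inserting $a$ at a point of the disc is cup product with the pullback of $a$ under evaluation at that point. So the endomorphism is cup product with $\int_{S^1}\mathrm{ev}^*a\in H^3(K/K)$. This class restricts to a generator of $H^3(SL_2)$, so it is non-zero. Since $c$ acts by zero on $\C_K$, the constant term of $\{a,u\}$ is non-zero. The formula for $\{b,c\}$ follows from the Leibniz rule.

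(iii) The stack $(K\times K)\backslash K^{n+1}$ classifies local systems on a planar graph with an upper and a lower vertex joined by $n+1$ arcs. Convolution is horizontal juxtaposition. Exchanging the factors is the reflection in the horizontal axis, which fixes $E_1\subset E_2$ and reverses the second direction.
\end{proof}

\subsection{Localization along a short root}

Assume from now on that $(G,H)$ has minimal rank and has a folded factor. Let $\alpha$ be a short root of $H$ in that factor. It is indivisible as a character of a maximal torus $T_H$, so $S=\ker\alpha\subseteq T_H$ is a non-trivial torus. Put $\fs=\mathrm{Lie}\,S$, $L=Z_G(S)$ and $J=Z_H(S)$, so that $J/S=PGL_2$. The roots of $L$ are $\pm\beta,\pm\theta\beta$, where $\beta$ and $\theta\beta$ are the two roots of $G$ restricting to $\alpha$. Thus $L_{\rm der}=SL_2\times SL_2$, and $\theta$ exchanges the factors.

\begin{lemma}\label{tau}
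Some $\tau\in N_H(S)$ acts on $L_{\rm der}$ as $\theta$ does.
\end{lemma}
\begin{proof}
For $SL_{2n}$ and $E_6$, the longest element of the Weyl group of $H$ acts on roots of $G$ as $-\theta$. For $\Spin_{2n}$, take $\alpha=e_1$ and $\beta=e_1+e_n$. The reflection of $H$ in $e_2$ changes the signs of $e_2$ and $e_n$. In each case we get an element of $N_H(S)$ exchanging the two factors. Its action commutes with $\theta$, so it agrees with $\theta$ after multiplication by an element of $J$.
\end{proof}

By Theorem \ref{sigmaid} and Lemma \ref{surj}, semisimple elements of $\mathrm{Lie}\,H$ that are conjugate under $G$ are conjugate under $H$. Applying this to a general element of $\fs$ gives $X^S=L/J$.

Let $L_1$ be generated by the first copy of $SL_2$ and the maximal $\theta$-split central torus of $L$. Then $L=L_1J$, and $L_1\cap J$ is a finite subgroup of $S$. So $X^S$ is identified with the group $K=L_1/(L_1\cap J)$, whose derived group is $SL_2$. Dividing by a finite subgroup of the connected group $S$ does not change our categories. Therefore $\Hk_L(X^S)$ is the monoidal category $\D(K/J)$ of \S\ref{rankone}.

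The group $L_{\rm der}S$ acts through $SO_4$ on the orbit $SL_2\subseteq X^S$ of the base point. Pullback followed by extension by zero thus gives a monoidal functor $\cC^0\to\Hk_L(X^S)$. It intertwines the exchange of factors with the action of $\tau$.

Let $\Sigma\subset R_L$ be the set of homogeneous elements that do not vanish identically on $\fs$, and let $\Sigma_G=\Sigma\cap R_G$. Put
\[\cC=\Hk_G(X)[\Sigma_G^{-1}],\qquad\cC'=\Hk_L(X^S)[\Sigma^{-1}].\]
Let $\cN'$ and $\cL'$ be the closed subcategories of $\cC'$ generated by the cones of $a$ on $\cG$ and on $\C_K$. Put $\sA'=\sA(\cN')$ and $\sB'=\sA(\cL')$.

The right adjoint of $\cC^0\to\cC'$ takes $\cG$ and $\C_K$ to colimits of shifts of the sheaves of the same name on $SL_2$. So (1) gives maps $\sA^0\to\sA'$ and $\sB^0\to\sB'$. Let $k$ be the graded fraction field of $\C[\fs]$. The computation \eqref{gr} with $\Sigma$ inverted, followed by (3), gives
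\begin{equation}\label{primed}
H^*\sA'=k[[a,b,c,\zz]]/(ac-b^2),\qquad H^*\sB'=k[[a,u,\zz]].
\end{equation}

\begin{prop}\label{diagram}
There is a commutative diagram of $E_2$-algebras
\[\begin{array}{ccccc}
\sA&\longrightarrow&\sA'&\longleftarrow&\sA^0\\
\downarrow&&\downarrow&&\downarrow\\
\sB&\longrightarrow&\sB'&\longleftarrow&\sB^0
\end{array}\]
with the following properties.

\noindent (i) The maps $\sA\to\sA'$ and $\sB\to\sB'$ are finite \'etale on cohomology.

\noindent (ii) The element $\tau$ acts on the diagram. It acts trivially on the left column and reverses the $E_3$-structure of the right column.

\noindent (iii) A braided structure on $\Hk_G(X)$ lifts $\sA\to\sB$ to a map of $E_3$-algebras.
\end{prop}
\begin{proof}
We use the localization theorem \cite[\S6]{GKM}: an $L$-equivariant complex on a variety without $S$-fixed points is killed by an element of $\Sigma$. Hence $X^S\hookrightarrow X$ becomes an equivalence in the $2$-category of $L$-equivariant kernels \cite{HM} once $\Sigma$ is inverted. So restriction defines a monoidal functor $\Res:\cC\to\cC'$, and
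\begin{equation}\label{homs}
\Ext^*(\Res F,\Res F')=\Ext^*(F,F')\otimes_{R_G}R_L[\Sigma^{-1}].
\end{equation}

Let $N'$ be the generator of $\cN'$ or of $\cL'$, regarded as an object of $\Hk_L(X^S)$. It is killed by a power of the ideal of $\fs$ in $R_L$, so inverting $\Sigma_G$ on it inverts $\Sigma$. Let $\Ind N'$ be its direct image under $L\backslash(X^S)^2\to G\backslash X^2$. By adjunction, $\Ind N'$ represents $\Hom(\Res-,N')$ on $\cC$.

By base change and localization, $\Res\Ind N'$ is a sum over the components $LgL/L$ of $(G/L)^S$. The term for $g$ is supported on $\mathrm{Ad}(g)\fs$ in $\mathrm{Spec}\,R_{L\cap gLg^{-1}}$. It therefore vanishes after inverting $\Sigma$ unless $g$ normalizes $S$. Since $X^S=L/J$, we have $N_G(S)=L\,N_H(S)$. So $\Res\Ind N'$ is a sum of $N_H(S)$-conjugates of $N'$. These are isomorphic to $N'$, since $N_H(S)$ preserves $a$ and both summands of $\cG$.

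Let $\cN$ and $\cL$ be the thick subcategories of $\cC$ generated by $\Ind\cN'$ and $\Ind\cL'$. They are closed, because $\Res$ is monoidal and $\cN',\cL'$ are closed. Put $\sA=\sA(\cN)$ and $\sB=\sA(\cL)$. Property (1) gives the diagram. Statement (iii) holds because $\cC$ is the quotient of $\Hk_G(X)$ by a two-sided ideal. Since $\tau\in G$, it acts trivially on $\Hk_G(X)$. With Proposition \ref{sl2}(iii), this gives (ii).

For (i), write $e_\cN=(Y_j)$. We have shown that $\Res e_\cN$ lies in $\Pro(\cN')$, so by adjunction it is $e_{\cN'}$. Hence
\[\sA=\varprojlim\Hom(\one,Y_j),\qquad\sA'=\varprojlim\Hom(\one,\Res Y_j).\]
Let $\widehat R_G$ and $\widehat R_L$ be the graded completed local rings at the generic point of the image of $\fs$. The centralizer of a general element of $\fs$ is $L$, so $\widehat R_G\to\widehat R_L$ is finite, free and \'etale. Each $Y_j$ is killed by a power of the maximal ideal of $\widehat R_G$. Passing to the limit in \eqref{homs} gives $H^*\sA'=H^*\sA\otimes_{\widehat R_G}\widehat R_L$. The same argument applies to $\sB$.
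\end{proof}

\section{Non-existence of braided structures}\label{nobraid}

In this section we show that the left column in Proposition \ref{diagram} has no lift to $E_3$-algebras. We compare the $E_3$-structures on the two sides inside a centralizer.

\subsection{Centralizers of $E_2$-algebras}

We recall some facts from \cite[\S5.3.1]{Lu} and \cite{Fr}. The centralizer of an $E_2$-map $\sP\to\sQ$ is the universal $E_2$-algebra $\mathfrak Z$ with an $E_2$-map $\mathfrak Z\otimes\sP\to\sQ$ extending the given one. It is contravariant in $\sP$ and covariant in $\sQ$. As a complex it is $\Hom_{\sU}(\sP,\sQ)$, where $\sU$ is the factorization homology of $\sP$ over the punctured plane. Let $Z(\sP,\sQ)$ be its cohomology ring, and let $I$ be the kernel of $Z(\sP,\sQ)\to H^*\sQ$.

Suppose that $H^*\sP$ and $H^*\sQ$ are even. For $\xi\in I$ and $f\in H^*\sP$, the $E_2$-bracket of their images in $\sQ$ has two null-homotopies. One comes from centrality and the other from the vanishing of $\xi$ in $\sQ$. Their difference defines a natural map of degree $-2$
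\begin{equation}\label{der}
I/I^2\longrightarrow\Der(H^*\sP,H^*\sQ).
\end{equation}

If $\sP$ is an $E_3$-algebra, its multiplication $\sP\otimes\sP\to\sP$ is an $E_2$-map. The two factors give two ring homomorphisms $r_\pm:H^*\sP\to Z(\sP,\sP)$ lifting the identity. They are natural for $E_3$-maps, and reversing the $E_3$-structure exchanges them. Their null-homotopies are the two hemispheres of $E_3(2)\simeq S^2$. So \eqref{der} sends $r_+(f)-r_-(f)$ to $\{f,-\}$.

\begin{lemma}\label{cent}
(i) Let $\sP\to\sP'\to\sQ$ be $E_2$-maps of algebras with even cohomology. Assume that $H^*\sP\to H^*\sP'$ is \'etale, or that it is the $f$-adic completion of a polynomial ring and $\sQ$ is $f$-complete. Then $Z(\sP',\sQ)\cong Z(\sP,\sQ)$.

\noindent (ii) Let $\sP=\C[y_1,y_2]$ be a polynomial algebra on even generators, and let $H^*\sQ$ be even. Then every graded homomorphism $\sP\to H^*\sQ$ comes from an $E_2$-map. For any such map, \eqref{der} is an isomorphism and
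\[\textstyle\bigoplus_nI^n/I^{n+1}=\mathrm{Sym}_{H^*\sQ}(I/I^2).\]
\end{lemma}
\begin{proof}
(i) We have $Z(\sP,\sQ)=H^*\Hom_{\sU'}(\sU'\otimes_{\sU}\sP,\sQ)$. The cohomology of $\sU$ is computed by a spectral sequence starting from the Hochschild homology of $H^*\sP$. In the \'etale case, Hochschild homology commutes with the base change \cite{WG}, so $\sU'\otimes_\sU\sP\to\sP'$ is an equivalence. In the second case this map is an equivalence modulo $f$, which suffices because $\sQ$ is complete.

(ii) Give each $y_i$ weight one. The double bar construction of $\sP$ is the symmetric coalgebra on the $y_i[2]$, so it is even. Hence $\sP$ is obtained from the free $E_2$-algebra on the $y_i$ by attaching even cells (cf.\ \cite[\S4.2]{HW}). The obstructions to extending a map over these cells lie in odd degrees, so they vanish.

Here $\sU=\sP\otimes\bigwedge[dy_1,dy_2]$, and $Z(\sP,\sP)=\sP[[\partial_1,\partial_2]]$, where $\partial_i$ maps to $\partial/\partial y_i$ under \eqref{der}. The classes $dy_i$ act by zero on $H^*\sQ$ by parity. So the spectral sequence for $\Hom_\sU(\sP,\sQ)$ starts from $H^*\sQ[\partial_1,\partial_2]$ and degenerates. Thus the images of $\partial_1,\partial_2$ form a regular sequence generating $I$, with quotient $H^*\sQ$.
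\end{proof}

\subsection{Comparison of three sections}

Suppose that $\Hk_G(X)$ has a braided structure. With the rings of \eqref{primed}, put
\[O_1=H^*\sA'[c^{-1}],\qquad O_2=H^*\sB',\qquad O_{12}=O_2[c^{-1}],\qquad v=b/c\in O_1.\]
In $O_{12}$ we have $v=u^{-1}$. By Lemma \ref{cent}(ii), choose an $E_2$-map $\sP=\C[b,c]\to\sA^0$. Define
\[Z_1=\big(Z(\sP,\sA')/I^3\big)[c^{-1}],\qquad Z_2=Z(\sB^0,\sB')/I^3,\]
\[Z_{12}=\big(Z(\sP,\sB')/I^3\big)[c^{-1}].\]
These are commutative nilpotent extensions of $O_1$, $O_2$ and $O_{12}$, with maps $Z_1\to Z_{12}\leftarrow Z_2$. Lemma \ref{cent}(ii) describes all three. For $Z_2$, one first applies Lemma \ref{cent}(i) to an $E_2$-map $\C[a,u]\to\sB^0$.

The braided structure gives a ring homomorphism
\[H^*\sB\xrightarrow{\ r_+\ }Z(\sB,\sB)\to Z(\sB,\sB')\cong Z(\sB',\sB')\to Z_2.\]
By Proposition \ref{diagram}(i), it extends uniquely to a section $O_2\to Z_2$. In the same way $\sA$ gives a section $O_1\to Z_1$. By naturality and uniqueness, the two sections are compatible in $Z_{12}$, and the section over $O_2$ commutes with $\tau$. From now on we use these sections to regard $Z_i$ as an $O_i$-algebra.

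The $E_3$-structure of the right column gives compatible ring homomorphisms $H^*\sA^0\to Z_1$ and $H^*\sB^0\to Z_2$. We write them as $f\mapsto f_\pm$ and put $Df=f_+-f_-\in I$. The map \eqref{der} sends $Df$ to $\{f,-\}$. So Proposition \ref{sl2}(ii) and Lemma \ref{cent}(ii) give
\begin{equation}\label{charts}
Z_1=O_1[Dv,Dc]/(Dv,Dc)^3,\qquad Z_2=O_2[Du,Da]/(Du,Da)^3.
\end{equation}
The rings $Z_{12}$ and $Z_2[u^{-1}]$ have both of these descriptions, over $O_{12}$ and $O_2[u^{-1}]$ respectively. Put $\mathfrak m=(a,u,\zz)\subset O_2$, and define $\lambda,\nu\in k$ by
\begin{equation}\label{lambda}
u-u_-\equiv\lambda\,Du+\nu\,Da\pmod{\mathfrak mI+I^2}.
\end{equation}

\begin{prop}\label{idem}
We have $\lambda(1-\lambda)=0$.
\end{prop}
\begin{proof}
Expand $v_-$ and $c_-$ in monomials in $Dv$ and $Dc$. Both elements come from $Z_1$ and also from $Z_2[u^{-1}]$, so all the coefficients lie in $O_1\cap O_2[u^{-1}]$. An element of $O_1$ is a series over $k[[\zz]]$ in monomials $a^iu^j$ with $j\le2i$. Hence:
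\begin{equation}\label{reg}
\text{modulo $(a,\zz)$, these coefficients lie in }k[u^{-1}].
\end{equation}

We now compute in the quotient of $Z_2[u^{-1}]$ by $(a,\zz,Da)$. By \eqref{charts}, this is $k((u))[\epsilon]/(\epsilon^3)$ with $\epsilon=Du$. There we have
\[Dv=-\frac{\epsilon}{u_+u_-},\qquad Dc=a_-(u_+^2-u_-^2).\]

Write $a_-\equiv\kappa\epsilon$ modulo $\epsilon^2$, with $\kappa\in k[[u]]$. Modulo $\epsilon^2$, we get $Dc\equiv0$ and
\[c_-=a_-u_-^2\equiv-\kappa u^4\,Dv .\]
By \eqref{reg}, $\kappa u^4\in k[u^{-1}]$, so $\kappa=0$. Thus $a_-\in(\epsilon^2)$ and $Dc=0$.

Next write $u-u_-=\ell\epsilon+q\epsilon^2$ with $\ell,q\in k[[u]]$, so that $\ell(0)=\lambda$. Then $u_+\equiv u+(1-\ell)\epsilon$ modulo $\epsilon^2$, and
\[v-v_-=-\frac{\ell\epsilon+q\epsilon^2}{uu_-}=(\ell+q\epsilon)\,\frac{u_+}{u}\,Dv=\ell\,Dv-\big(qu^2+\ell(1-\ell)u\big)(Dv)^2.\]
Since $Dc=0$, \eqref{reg} shows that both coefficients on the right lie in $k[u^{-1}]$. The first gives $\ell=\lambda$. The coefficient of $u$ in the second then gives $\lambda(1-\lambda)=0$.
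\end{proof}

\begin{prop}\label{flip}
We have $\tau(\lambda)=1-\lambda$.
\end{prop}
\begin{proof}
By Proposition \ref{diagram}(ii), $\tau(f_\pm)=(\tau f)_\mp$ for $f\in H^*\sB^0$. So $\tau(Df)=-D(\tau f)$. For degree reasons, $\tau u$ and $\tau a$ are non-zero complex multiples of $u$ and $a$ modulo $(a,u)^2$. The maps $f\mapsto f-f_\pm$ are derivations into $I/(\mathfrak mI+I^2)$, so they kill $(a,u)^2$. Applying $\tau$ to \eqref{lambda} therefore gives
\[u-u_+\equiv-\tau(\lambda)\,Du+\nu'\,Da\]
for some $\nu'\in k$. But \eqref{lambda} itself gives $u-u_+\equiv(\lambda-1)Du+\nu\,Da$. Compare the coefficients of $Du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $\Hk_G(X)$ has a braided structure. By Proposition \ref{necessary}, the pair has minimal rank. If it had a folded factor, Proposition \ref{idem} would give $\lambda\in\{0,1\}$. Then $\tau(\lambda)=\lambda\neq1-\lambda$, contradicting Proposition \ref{flip}.

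Conversely, let $(G,H)=(K\times K,K)\times(K',K')$. Then $\Hk_G(X)$ is the full monoidal subcategory of $\D\big((K\times K')/(K\times K')\big)$ consisting of the complexes supported on $K\times\{1\}$. It is braided by Theorem \ref{known}.
\end{proof}

\end{document}
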